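\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bc}{\mathbb C}
\newcommand{\bp}{\mathbb P}
\newcommand{\ta}{\widetilde{\mathbb A}}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\AAA}{\mathfrak A}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Clos}{Clos}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Parabolic and hyperbolic degenerations of K\"ahlerian K3 surfaces
with finite symplectic automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the hypothesis of negative definiteness from Nikulin's classification of
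degenerations of codimension one of K\"ahlerian K3 surfaces with finite symplectic
automorphism groups. The semi-definite degenerations form exactly 54 connected
families. We find their Dynkin diagrams and discriminant groups, and describe their
specializations of every codimension. In the hyperbolic case, there are infinitely
many non-singular rational curves, apart from explicit exceptions for the group of
order two.
\end{abstract}

\section{Introduction}

Let $X$ be a K\"ahlerian K3 surface with Picard lattice $S_X$, and let $G$ be a finite
symplectic automorphism group of $X$ with coinvariant lattice $S_G\subset S_X$. Pairs
with $\rk S_X=\rk S_G+1$ are degenerations of codimension $1$. Nikulin
\cite[Theorem 3]{N1} found their Dynkin diagrams and discriminant groups under the
hypothesis $S_X<0$. Later he determined the lattices and studied the moduli \cite{N2},
and treated higher codimensions \cite{N3}, \cite{N4}, \cite{N5}, always for negative
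definite lattices.

Here we remove this hypothesis. Two cases remain.

In the {\it parabolic} case, $S_X$ is semi-definite with a kernel of rank one. We show
that there are exactly $54$ types, of which $43$ have non-singular rational curves. We
give the extended Dynkin diagram and the discriminant group of each type, and prove
that each type is one deformation family. Thus the group and the diagram determine the
lattice. For $S_X<0$ the same assertion has exceptions \cite{N2}.

In the {\it hyperbolic} case, the lattices form infinite series. We show that $X$ has
infinitely many non-singular rational curves unless $G=C_2$ and
$S_X\cong\langle 2m\rangle\oplus E_8(2)$ with $m=1$ or $m$ even. Both results are
stated in Theorem \ref{th:main} of Section \ref{sec:main}.

Markings by Niemeier lattices are replaced here by elliptic fibrations. Section
\ref{sec:known} collects the known results that we use. In Section \ref{sec:general}
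we show that an action on an elliptic fibration is determined, up to deformation, by
the Jacobian and a group extension. Section \ref{sec:pairs} lists the extensions, and
Section \ref{sec:invariants} computes their invariants. In Section \ref{sec:allcodim}
we describe parabolic degenerations of arbitrary codimension.

A number of the fibrations below are known as examples. Translations by torsion
sections were studied by van Geemen and Sarti \cite{vGS} and by Garbagnati and Sarti
\cite{GS1}, \cite{GS2}. Cyclic and dihedral groups acting on the base, and some of
their combinations with translations, were studied by Garbagnati \cite{Gar}. Our
contribution in the parabolic case is the complete list with its invariants, and the
connectedness of the families. The hyperbolic case is a short deduction from
\cite{Nref}.

\section{Symplectic groups and elliptic fibrations, according to
\cite{N0}, \cite{Xiao}, \cite{Hash} and \cite{Kod}}
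\label{sec:known}

For a lattice $M$ we write $A_M=M^\ast/M$. The minimal number of generators of a
finite Abelian group $A$ is $l(A)$, and its $p$-component is $A_p$. Root lattices are
negative definite. The group $D_m$ is dihedral of order $m$.

Put $T=H^2(X,\bz)^G$, $S_G=T^\perp$ and $r=\rk S_G$. The lattice $S_G$ is negative
definite and has no roots \cite{N0}. The pointwise stabilizer $\Clos(G)$ of $T$ in
$O(H^2(X,\bz))$ also acts symplectically on $X$, with the same $S_G$. So, as in
\cite{N1}, it suffices to classify {\it closed} groups $G=\Clos(G)$. By \cite{Muk},
\cite{Xiao}, \cite{Hash}, there are $11$ of them with $r=19$ and $29$ non-trivial ones
with $r\le18$. The first four columns of Table 1 in Section \ref{sec:main} give the
latter, with Xiao's number ${\bf n}$, the rank $r$ and the group $A=A_{S_G}$.

From the tables of \cite{Xiao}, \cite{Hash} we also use the following.
\begin{itemize}
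\item $Q_8$ has two fixed points if ${\bf n}=12$ and four if ${\bf n}=13$. In the
second case its closure has order $32$.
\item $\Clos(C_4^2)$ has ${\bf n}=75$. For ${\bf n}=39,56,75$ all elements have order
$\le4$.
\item The discriminant form of $S_G$ is $2_2^{+2}4_{II}^{+4}$ for ${\bf n}=4$ and
$2_7^{-3}8_{II}^{-2}$ for ${\bf n}=12$. For ${\bf n}=39,65$ its Jordan component of
exponent $2$ has type $II$.
\end{itemize}

An {\it elliptic triple} $(X,G,\varphi)$ consists of $X$, $G$ and a $G$-invariant
elliptic fibration $\varphi:X\to\bp^1$. We do not assume that there is a section. Let
$f$ be the class of a fibre. The action on the base gives an extension
\begin{equation}
1\to K\to G\to B\to1,\qquad B\subset PGL_2(\bc).
\label{ext}
\end{equation}
Let $S=[S_G,f]_{pr}$ be the primitive sublattice generated by $S_G$ and $f$. By its
discriminant group $A_S$ we mean that of $S/\bz f$. We call the triple {\it general}
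if $S_X=S$.

If $S_X$ is parabolic, then $X$ has algebraic dimension one. It has a unique elliptic
fibration, and all its curves lie in fibres (\cite{N0}, \cite[Ch. 17]{Huy}). Thus
{\it parabolic degenerations of codimension $1$ are the same as general elliptic
triples}. Their non-singular rational curves are the components of the reducible
fibres.

\begin{lemma}
Every elliptic triple has $r\le18$ and deforms to a general one with the same pair
$(G,K)$. In a general triple, the stabilizer $G_z$ of any $z\in\bp^1$ is transitive on
the components of the fibre $X_z$, and $X_z$ has type $I_k$, $II$, $III$ or $IV$.
\label{lem:general}
\end{lemma}

\begin{proof}
The lattice $T$ has signature $(3,19-r)$ and contains the isotropic vector $f$, so
$r\le18$. Consider the local deformations on which $S$ remains of type $(1,1)$. By the
local Torelli Theorem, $G$ acts on them and a very general one has $S_X=S$. The pencil
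$|f|$ deforms because $h^1(\mathcal O(f))=0$. The kernel $K$ is constant because
actions of finite groups on $\bp^1$ are rigid.

If $S_X=S$, the sum of a $G$-orbit of curves is proportional to $f$. Hence the orbit is
a union of whole fibres. In particular all components of $X_z$ have the same
multiplicity. It equals $1$, since a K3 surface has no multiple fibres.
\end{proof}

We need some standard facts on elliptic surfaces; see \cite{Kod}, \cite[Ch. I]{FM} and
\cite[Ch. 11]{Huy}. The Jacobian $J\to\bp^1$ of $\varphi$ is a K3 surface with a zero
section, and $X$ is isomorphic to $J$ locally over $\bp^1$. Let $\mathcal J$ be the
sheaf of holomorphic sections of $J$, and $\MW(J)=H^0(\mathcal J)$. The elliptic
surfaces without multiple fibres with Jacobian $J$ correspond to
$\mathcal J$-torsors, and all of them are K3 surfaces. The holomorphic $2$-form
identifies the Lie algebra bundle of $J$ with $\Omega^1_{\bp^1}$, and
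\begin{equation}
\exp:\ \bc=H^1(\bp^1,\Omega^1_{\bp^1})\longrightarrow H^1(\bp^1,\mathcal J)
\quad\text{is surjective with countable kernel.}
\label{sha}
\end{equation}
The projective surfaces correspond to the torsion classes.

Translations preserve the $2$-form. A finite subgroup of $\MW(J)$ acts freely on the
smooth part of each fibre of $X$. It embeds into the group of components of each
additive fibre, and this group has order $\le4$.

\section{An example related to the group $(C_2)^4$, and the general theory}
\label{sec:general}

For $G=(C_2)^4$, the negative definite degenerations of codimension $1$ are
$4\mathbb A_1$ and the Kummer degeneration $16\mathbb A_1$ \cite{N1}. Now take general
$u,v$ in the span of $s^4+t^4$ and $s^2t^2$, where $(s:t)\in\bp^1$, and consider
$$
y^2=x(x-u)(x-v).
$$
This K3 surface has twelve fibres $I_2$. One group $C_2^2$ acts by translations and
another acts on the base, and together they give $(C_2)^4$. We shall see that its
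non-algebraic twists give the only parabolic degeneration of $(C_2)^4$, of type
$12\ta_1$.

\medskip

{\bf Weierstrass equations.} Let $(X,G,\varphi)$ be any elliptic triple. The group $K$
preserves the $1$-forms on the fibres, so it consists of translations, and
$K\subset\MW(J)$. The group $B$ acts symplectically on $J$, preserving the zero
section. It acts on $K$ by a homomorphism $\rho:B\to\Aut^+K$, where $\Aut^+K$ is the
group of automorphisms preserving the Weil pairing.

The group $K$ is one of the following thirteen, and $R_K$ is the diagram of a general
$J$ with $K\subset\MW(J)$; see \cite{Shi}, \cite{GS1}, \cite{GS2}. The corresponding
finite root system has rank $\rk S_K$.
{\small
$$
\begin{array}{l|l|l|l}
K&\text{equation of }J&\deg u,\ \deg v&R_K\\ \hline
1&y^2=x^3+ux+v&8,\ 12&\emptyset\\
C_2&y^2=x(x^2+ux+v)&4,\ 8&8\ta_1\\
C_3&y^2+uxy+vy=x^3&2,\ 6&6\ta_2\\
C_2^2&y^2=x(x-u)(x-v)&4,\ 4&12\ta_1\\
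C_4&y^2+uxy+uvy=x^3+vx^2&2,\ 4&4\ta_3+2\ta_1\\ \hline
C_5&\text{pull-back of the rational}&2,\ 2&4\ta_4\\
C_6&\text{elliptic modular surface}&2,\ 2&2\ta_5+2\ta_2+2\ta_1\\
C_3^2&\text{of level $K$ by $(u:v)$}&2,\ 2&8\ta_2\\
C_2\times C_4&&2,\ 2&4\ta_3+4\ta_1\\ \hline
C_7&\text{the elliptic modular}&&3\ta_6\\
C_8&\text{K3 surface of level $K$;}&&2\ta_7+\ta_3+\ta_1\\
C_2\times C_6&\text{it has }\MW(J)=K&&3\ta_5+3\ta_1\\
C_4^2&&&6\ta_3
\end{array}
$$}
We call the last four cases {\it modular}. In these cases $J$ is unique. Indeed, it has
no additive fibres, and by the Euler number its base maps with degree one to the
modular curve.

In the other nine cases, the ring $M(K)$ of modular forms of level $K$ is a polynomial
ring in two generators, and the binary forms $u,v$ are their values on $J$. The group
$\Aut^+K$ acts on $M(K)$, with $-1$ acting as $(-1)^w$ in weight $w$. The generators
span an invariant subspace.

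A form of weight $w$ gives a section of the $w$-th power of the tangent bundle of
$\bp^1$. Since $B$ is symplectic, it acts on these sections in the natural way, that
is, through $SL_2(\bc)$ on binary forms of degree $2w$. Therefore {\it the Jacobians
with given $K$, $B$, $\rho$ are given by the $\rho$-equivariant pairs $(u,v)$ for which
the equation is minimal and has non-zero discriminant}. The equivariant pairs form a
vector space. On each such $J$, the group $K\rtimes B$ acts symplectically.

For $K=C_2\times C_4$, the homomorphism $\rho:B\to\Aut K=D_8$ is injective. Indeed,
$u$ and $v$ are coprime, while a non-trivial element of $B$ fixes only a line in the
space of binary quadratic forms.

\medskip

{\bf Twists.} Take a small disc $D\subset\bp^1$ with centre $z_0$, such that the discs
$bD$, $b\in B$, are disjoint and the fibres over them are smooth. Let $\theta$ be a
$1$-form on $D$ whose only pole is a simple pole at $z_0$. For $\lambda\in\bc$, reglue
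the parts of $X$ over the discs $bD$ to the part over $\bp^1\setminus Bz_0$ by the
translations $\exp(\lambda\,b_\ast\theta)$. The gluing commutes with $G$. We obtain a
family of elliptic triples $X_\lambda$, the {\it twists} of $X$.

The class of $X_\lambda$ in $H^1(\mathcal J)$ is $[X]+\exp(|B|\lambda[\theta])$. By
\eqref{sha}, some twist has a section, and all but countably many twists have algebraic
dimension one.

\begin{lemma}
Let $(X,G,\varphi)$ and $(X',G',\varphi')$ have the same $J$, $K$ and $B$. Assume that
there is an isomorphism $G\to G'$, $g\mapsto g'$, which induces the identity on $K$ and
on $B$. Then $X'$ is equivariantly isomorphic to a twist of $X$. In particular, if
\eqref{ext} splits, then $(X,G)$ is a twist of $(J,K\rtimes B)$.
\label{lem:twist}
\end{lemma}

\begin{proof}
The local isomorphisms of torsors $\psi:X\to X'$ form a $\mathcal J$-torsor. Let
$Z\to\bp^1$ be the corresponding K3 surface. The action $\psi\mapsto g'\psi g^{-1}$ is
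trivial on $K$, so it defines an action of $B$ on $Z$. Locally this is the action on
$J$ followed by a translation, so it is symplectic.

Hence the minimal resolution $W$ of $Z/B$ is a K3 surface, and its elliptic fibration
over $\bp^1/B$ has no multiple fibres. Its Jacobian is the minimal model of $J/B$.
Identify $D$ with its image in $\bp^1/B$, and apply \eqref{sha} to $W$. We see that $W$
has a section over $D$ and a section over the complement of $z_0$, and that they differ
by $\exp(\lambda\theta)$ for some $\lambda$.

The horizontal parts of the preimages of these sections in $Z$ have degree one over the
base. So they are $B$-invariant sections of $Z$ over $\bigcup bD$ and over
$\bp^1\setminus Bz_0$. In other words, they are equivariant isomorphisms $X\to X'$ over
these two open sets, which differ by the translations $\exp(\lambda\,b_\ast\theta)$.
They glue to an isomorphism of a twist of $X$ with $X'$.
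\end{proof}

{\bf Fibres.} Let $k_z$ be the number of components of $X_z$, let $o_z$ be the number
of their $K$-orbits, and put $\mu=\sum(k_z-1)$. Let $F\subset H^2(X,\bq)$ be the span
of all components of fibres. Translations act trivially on $R^1\varphi_\ast\bq$ over
the smooth fibres, hence on $F^\perp/\bq f$. So the non-trivial constituents of the
representation of $K$ in $H^2(X,\bq)$ are those of $F$. This gives
\begin{equation}
\mu=\rk S_K+\sum_z(o_z-1).
\label{mu}
\end{equation}

\begin{lemma}
(a) If the triple is general and $G_z$ splits over $K$, then $o_z=1$.

(b) In any triple, let $\sigma\in B$ be an involution with no lift of order $2$ to $G$,
let $g$ be a lift, and let $\sigma z=z$. Then $g$ preserves no component of $X_z$ of
multiplicity one. In particular $X_z$ is reducible and $o_z\ge2$. If $X_z$ has type
$I_k$, then $g$ has order $4$ and fixes exactly two nodes, and $g^2$ preserves all
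components.
\label{lem:fibres}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:twist} applied to $G_z$, a complement to $K$ in $G_z$ preserves a
component of $X_z$. Since $G_z$ is transitive on the components, so is $K$.

(b) The element $\sigma$ acts as $-1$ on the Lie algebra of $J_z$. If $g$ preserves a
component of the smooth part of $X_z$, it acts there as $x\mapsto c-x$ and has a fixed
point. Then $g^2\in K$ fixes this point, and $g^2=1$, a contradiction. This applies to
all lifts of $\sigma$, so $o_z\ge2$.

On a cycle $I_k$, the element $g$ acts as a reflection preserving no component. So it
fixes two nodes and exchanges the branches at each. Its differential at such a node
has determinant $1$ and trace $0$. Hence $g$ has order $4$.
\end{proof}

\section{Classification of the pairs $(G,K)$}
\label{sec:pairs}

We denote a row of Table 1 by $({\bf n},K)$. A star marks the four rows where
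\eqref{ext} does not split.

\begin{proposition}
The pairs $(G,K)$ of elliptic triples with $G=\Clos(G)\ne1$ belong to the $54$ rows of
Table 1, and every row occurs.
\label{prop:pairs}
\end{proposition}

\begin{proof}
{\it Necessity.} The subgroup $K$ is normal and Abelian, with at most two generators.
The quotient $B$ is cyclic, dihedral, $\AAA_4$, $\SSS_4$ or $\AAA_5$. For
$$
{\bf n}=1,2,3,4,6,9,10,16,17,18,21,30,32,33,34,46,55,
$$
the table lists all such subgroups, up to $\Aut G$. Among them only $(4,C_2)^\ast$ and
$(10,C_2)^\ast$ have no complement. We consider the other twelve groups.

{\bf n=75.} Elements have order $\le4$. So $|B|\le24$, and $K$ is $C_2\times C_4$ or
$C_4^2$. The first is impossible because $\rho$ would be injective. Hence $K=C_4^2$ and
$B=\AAA_4$.

{\bf n=65, 49.} Here $G=(C_2^2\times C_2^2)\rtimes D_6$ or
$(C_2^2\times C_2^2)\rtimes C_3$, with the diagonal action. The subgroup $K$ is an
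invariant four-group in $C_2^4$. All of these are equivalent under $\Aut G$ and have
complements.

{\bf n=61.} Here $G=(C_2^2\times C_3)\rtimes D_6$. Its non-trivial normal Abelian
subgroups are $C_3$, $C_2^2$ and $C_2\times C_6$, all with complements. The quotient by
$C_2^2$ is $\AAA_{3,3}$, which does not embed into $PGL_2(\bc)$.

{\bf n=56.} We have $|B|\le8$. Also $K\ne C_4^2$, since $|\Clos(C_4^2)|=192$. So
$K=C_2\times C_4$ and $B=D_8$.

{\bf n=51.} The subgroup $K$ is the centre or the normal four-group of $\SSS_4$. Both
have complements.

{\bf n=48.} Here $G=D_6\times D_6$. The action on $C_3^2$ does not preserve the Weil
pairing. So $K$ is the subgroup $C_3$ of one factor, and it has a complement $D_{12}$.

{\bf n=40.} The group is extraspecial, and $K$ contains its centre $Z$. So $B=C_2^2$
and $K=C_2\times C_4$. In the split quadratic space $G/Z=\mathbb F_2^4$, the plane
$K/Z$ is isotropic for the bilinear form but not totally singular. Such planes are
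equivalent by Witt's theorem. They have totally singular complements, which lift to
complements of $K$.

{\bf n=39.} Here $G=W\rtimes\langle\tau\rangle$, where $\tau^2=1$ and $W$ is a free
$\mathbb F_2[\tau]$-module of rank $2$. Put $Z=(1+\tau)W=[G,G]$. As for ${\bf n}=56$,
we have $|K|=4$ or $8$.

If $|K|=4$, then $B=D_8$ and $Z\not\subset K$. The conjugacy class of any $g\notin W$
is $gZ$, so $K\subset W$. Thus $K=\mathbb F_2[\tau]x$ for some basis $x,y$ of $W$, and
$\langle y,\tau\rangle$ is a complement. If $|K|=8$, then $K=\langle Z,x\tau\rangle$
for some basis $x,y$, and $\langle x,y\rangle$ is a complement.

{\bf n=26, 12.} The group $Q_8$ has a fixed point, so its image in $B$ is cyclic. This
excludes $K=C_2$ for both groups. For $SD_{16}$ and $K=C_4$, some involution of $B$ has
only lifts of order $8$. All fibres of a general triple have type $I_k$, by Lemma
\ref{lem:general} and because $|K|=4$. This contradicts Lemma \ref{lem:fibres}(b).
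There remain $(26,C_8)$ and $(12,C_4)^\ast$.

{\bf n=22.} Write $G=\langle c\rangle\times\langle g,m\rangle$, where $g$ has order $4$
and $m$ is a reflection. The quotient by $\langle g^2\rangle$ is $C_2^3$, which is
excluded. Up to $\Aut G$, there remain $\langle c\rangle$, $\langle g^2,m\rangle$,
$\langle g\rangle$, $\langle c,g\rangle$ and the centre $\langle c,g^2\rangle$. Only
the centre has no complement.

\smallskip

We have also shown that {\it for ${\bf n}\ne56,75$ the row determines the pair $(G,K)$
up to isomorphism, and the extension splits unless the row is starred}.

\smallskip

{\it Existence.} The following pairs are equivariant, by the classical invariant theory
of polyhedral groups. Each gives a minimal equation with non-zero discriminant. Where a
span is shown, we map the span of the generators of $M(K)$ onto it by an equivariant
isomorphism.
{\small
$$
\begin{array}{l|l|l|l}
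K&B&(u,v)&\ker\rho\\ \hline
1&\AAA_5&(0,\ st(s^{10}+11s^5t^5-t^{10}))&B\\
C_2&\SSS_4&(0,\ s^8+14s^4t^4+t^8)&B\\
C_3&\SSS_4&(0,\ st(s^4-t^4))&\AAA_4\\
C_3&D_{12}&(0,\ s^6+t^6)&D_6\\
C_2^2&\SSS_4&\text{span of }s^4+t^4,\ s^2t^2&C_2^2\\
C_2^2&D_{12}&\text{span of }s^4,\ t^4&C_2\\
C_4&C_2^2&(st,\ s^4+t^4)&C_2\\
C_5,\ C_3^2&C_4&\text{span of }s^2,\ t^2&1\\
C_6&C_2&\text{span of }s^2,\ t^2&1\\
C_2\times C_4&D_8&\text{span of }s^2,\ t^2&1
\end{array}
$$}
Let us check that these isomorphisms exist. For $K=C_2^2$, both spaces are the
$2$-dimensional irreducible representation of $D_6$. In the last three lines, the
central involution acts as $-1$ on both spaces. This determines the representation for
$C_2$ and for $D_8$. A generator of $C_4$ acts non-trivially on the modular curve, so
it has eigenvalues $i,-i$ on both spaces.

Apart from ${\bf n}=56$ and the modular rows, the pair $(B,\rho)$ of each unstarred row
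with $K\ne1$ is obtained from this list by restriction to a subgroup. So $K\rtimes B$
acts on the corresponding surface. For $K=1$, the groups $G$ of the table are subgroups
of $\AAA_5$, $\SSS_4$ or $D_{12}$, and we use the action of $B$ alone.

For the remaining unstarred rows, take the closure of $(C_2\times C_4)\rtimes D_8$, and
the closures of the four groups $K$ acting on the modular surfaces. By the necessity
part, they can only belong to the row ${\bf n}=56$ and to the four modular rows. These
five examples are split; in the modular case this follows from $\MW(J)=K$.

The starred rows are obtained from the following subgroups, in the notation above.
\begin{itemize}
\item $C_4$ in the row $(10,C_2^2)$ gives $(4,C_2)^\ast$.
\item $\langle g,cm\rangle$ in the unstarred row $(22,C_2^2)$ gives $(10,C_2)^\ast$.
\item $Q_8$ in the row $(26,C_8)$ gives $(12,C_4)^\ast$. It has ${\bf n}=12$ because
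its closure lies in $SD_{16}$.
\item $\langle Z,y,\tau\rangle$ in the row $(39,C_2\times C_4)$ gives
$(22,C_2^2)^\ast$.\qedhere
\end{itemize}
\end{proof}

\section{Dynkin diagrams, deformations and discriminant groups}
\label{sec:invariants}

For a non-modular row, fix the embedding $B\subset PGL_2(\bc)$. If the row is
unstarred, let $V$ be the space of equivariant pairs $(u,v)$.

In a starred row, exactly one involution $\sigma\in B$ has no lift of order $2$. Let
$z_1,z_2$ be its fixed points, and let $g$ be a lift. We define $V$ by imposing on the
equivariant pairs the following equations. For $K=C_2^2$, the section $(0,0)$ is taken
to be $g^2$.
\begin{equation}
\begin{array}{l|l|l}
K&\text{discriminant}&\text{equations}\\ \hline
C_2&v^2(u^2-4v)&u^2=4v\text{ at }z_1\text{ and }z_2\\
C_2^2&u^2v^2(u-v)^2&u=v\text{ at }z_1\text{ and }z_2\\
C_4&u^2v^4(u^2-16v)&u=0\text{ at }z_1,\quad u^2=16v\text{ at }z_2
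\end{array}
\label{cusps}
\end{equation}
Each equation eliminates one coefficient, and the two equations coincide if $B=C_2^2$.
So $V$ is always isomorphic to an affine space.

Let $V^\circ\subset V$ be the open set of minimal equations with non-zero discriminant.
Let $V^{\rm gen}\subset V^\circ$ be the subset where $\mu$ is least. Under deformation,
the diagram of Du Val singularities is replaced by a subdiagram. Hence $V^{\rm gen}$ is
Zariski open and connected, the diagram is constant on it, and the surfaces $J$ form a
smooth family over it.

\begin{lemma}
The Jacobian of any triple of a starred row lies in $V^\circ$, for a suitable numbering
of $z_1,z_2$. If the triple is general, its Jacobian lies in $V^{\rm gen}$, and its
diagram is the one given in Table 1.
\label{lem:star}
\end{lemma}

\begin{proof}
In a local coordinate at $z_i$ on which $\sigma$ acts as $-1$, both $u$ and $v$ are
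even functions. By Lemma \ref{lem:fibres}(b), the fibre over $z_i$ is singular. If it
is additive, then $u=v=0$ at $z_i$, and the equation \eqref{cusps} holds there. For
$K=C_4$ this cannot happen, since the Weierstrass equation would not be minimal.

Suppose that the fibre is multiplicative. The subgroup $K_0\subset K$ preserving its
components is cyclic and contains $g^2\ne1$. For $K=C_2$ and $K=C_2^2$ this gives
\eqref{cusps}. For $K=C_4$ there are two possibilities. Either $K_0=C_2$ and $u=0$, and
then $Q_8$ has no fixed point on the fibre. Or $K_0=K$ and $u^2=16v$, and then $Q_8$
has two. Since $Q_8$ has two fixed points in all, each possibility occurs once. This
proves the first statement.

Now let the triple be general. Then $o_{z_i}=2$, because $[G_{z_i}:K]=2$. The fibres
over $z_i$ are multiplicative: the types $II$ and $IV$ do not allow $K$ of even order,
and $K$ is transitive on a fibre $III$. At all other points $o_z=1$ by Lemma
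\ref{lem:fibres}(a). So $\mu=\rk S_K+2$ by \eqref{mu}.

Consider a multiplicative fibre at a zero of order $m$ of a factor which enters the
discriminant with exponent $b$. It has type $I_{mb}$, and $K$ has $m$ orbits on its
components. For a general member of $V$, the fibres over $z_i$ are multiplicative, and
$m\ge2$ there by evenness. Thus $\mu\ge\rk S_K+2$ on $V^\circ$, and our Jacobian lies
in $V^{\rm gen}$.

For this Jacobian, the factors of the discriminant have double zeros at $z_1,z_2$ as
prescribed by \eqref{cusps}, and only simple zeros elsewhere. This gives $10\ta_1$,
$2\ta_3+8\ta_1$ and $5\ta_3+\ta_1$ for $K=C_2$, $C_2^2$ and $C_4$ respectively.
\end{proof}

\begin{proposition}
All elliptic triples of one row are deformation equivalent. A general one has the
diagram given in Table 1.
\label{prop:connected}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:general}, it is enough to consider general triples.

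In a modular row, $G=\Clos(K)$ by Proposition \ref{prop:pairs}. By Lemma
\ref{lem:twist}, $(X,K)$ is a twist of the modular surface. Both statements follow.

For ${\bf n}=56$, let $H$ be the preimage of $C_4\subset B$. The fibre over a fixed
point of $C_4$ is not additive, as $|K|=8$. It is not multiplicative, as the group
$\bc^\ast$ has no automorphism of order $4$. So it is smooth. A lift of a generator of
$C_4$ has a fixed point on it, and therefore has order $4$. Thus $H=K\rtimes C_4$ for
the unique subgroup $C_4\subset\Aut K$. No row with $|G|=32$ has $B=C_4$, so
$\Clos(H)=G$. In the rest of the proof we replace $G$ by $H$ in this row.

In a split case, all $o_z=1$ by Lemma \ref{lem:fibres}(a). By \eqref{mu}, $\mu$ then
takes the least value possible for surfaces with $K\subset\MW(J)$. So
$J\in V^{\rm gen}$ and the diagram is $R_K$. For the starred rows we have Lemma
\ref{lem:star}.

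Take two general triples $X$, $X'$ of one row, and choose an isomorphism of their pairs
$(G,K)$. We can make it preserve the Weil pairing. This is a condition only for
$K=C_3^2=\mathbb F_9$. In that case, multiplication by a generator of
$\mathbb F_9^\ast$ has determinant $-1$ and extends to $G$.

We can also make the two actions of $B$ on $\bp^1$ coincide. Indeed, isomorphic finite
subgroups of $PGL_2(\bc)$ are conjugate, and this suffices if $K=1$. If $K\ne1$, then
$B$ is a subgroup of $\SSS_4$ or $D_{12}$, and every automorphism of $B$ is induced by
its normalizer in $PGL_2(\bc)$. For ${\bf n}=12$, the centralizer of $B$ exchanges
$z_1$ and $z_2$, so the numberings can be matched too. Thus $J$ and $J'$ lie in the
same set $V^{\rm gen}$.

After a twist we may assume that $X=J$, so that $G\subset\MW(J)\rtimes B$. Move $J$ to
$J'$ inside $V^{\rm gen}$, and transport the action of $G$ on $H^2$ along the path. We
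claim that it remains induced by automorphisms.

On $F^\perp/\bq f$ the group $G$ acts as $B$ does. Hence
$S_G\subset F+S_B\otimes\bq$. The right side stays of type $(1,1)$, so $G$ fixes the
period. Further, $G$ permutes the classes of the components of fibres. So for an ample
class $h$, the invariant class $\sum_g g(h)+mf$ is ample for $m\gg0$. The Global
Torelli Theorem now proves the claim.

We arrive at a triple with Jacobian $J'$ and the same extension \eqref{ext}. By Lemma
\ref{lem:twist}, $X'$ is one of its twists.
\end{proof}

In particular, \eqref{ext} splits in all unstarred rows, since it does so in the
examples of Section \ref{sec:pairs}.

\begin{proposition}
The discriminant groups $A_S$ are those given in Table 1.
\label{prop:disc}
\end{proposition}

\begin{proof}
Let $f\cdot T=d\bz$. The class $a$ of $f/d$ in $A_T\cong A$ is isotropic of order $d$.
The lattices $S/\bz f$ and $(f^\perp\cap T)/\bz f$ are orthogonal complements in the
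unimodular lattice $f^\perp/\bz f$. The second has rank $20-r$ and discriminant group
$a^\perp/\langle a\rangle$. Hence
\begin{equation}
A_S\cong a^\perp/\langle a\rangle,\qquad l(A_S)\le20-r.
\label{AS}
\end{equation}
For ${\bf n}=75$, the lattice $S/\bz f$ contains $6A_3$ with index $|\MW(J)|=16$. So
$A_S$ has order $16$, exponent at most $4$ and at most two generators. Thus
$A_S=(\bz/4\bz)^2$. We exclude this row from now on.

We shall compare $G$ with its subgroups $H$. Clearly $d_H$ divides $d_G$. If $p$ does
not divide $[G:H]$, then averaging over $G/H$ is an orthogonal projection of
$H^2(X,\bz_p)^H$ onto $T\otimes\bz_p$. Therefore:

\smallskip
$(\dagger)$ {\it If $p\nmid[G:H]$, the group $A_p$ for $G$ is an orthogonal summand of
the group $A_p$ for $H$, and the subgroup $\langle a_p\rangle$ is the same for both.}
\smallskip

{\it Step 1: $d$ equals $N=\max k_z$, taken for a general triple.} An invariant class
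has the same degree on all components of a fibre, so $N$ divides $d$. In a split row,
the sum of the sections from $K$ is an invariant class on $J$, so $d$ divides $|K|$.
This settles the split rows with cyclic $K$.

For $K=C_3^2$, the group $A$ has a single cyclic factor of order $9$. For
$K=C_2\times C_4$, it has at most one of order $8$. Elements of these orders are
therefore not isotropic, and $d=N$.

For ${\bf n}=65$, we have $A_2=(\bz/2\bz)^2\times\bz/4\bz\times\bz/8\bz$, with the
first component of type $II$. An element $x$ of order $4$ has $x\cdot x\equiv\pm1/4$ or
$1/2\pmod 1$. So $d=2$. By passing to subgroups, we get $d=2$ for $(4,C_2)^\ast$,
$(10,C_2)^\ast$, and all split rows with $K=C_2^2$ and ${\bf n}\ne51$. For $(51,C_2^2)$
and $(61,C_2\times C_6)$ we apply $(\dagger)$ to a Sylow $2$-subgroup.

Finally, $N=4$ for $(22,C_2^2)^\ast$ and $(12,C_4)^\ast$. In the first case $A$ has
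exponent $4$. In the second, elements of order $8$ have $x\cdot x\equiv\pm1/4\pmod1$.
So $d=4$.

{\it Step 2: the case when $\langle a_p\rangle\cong\bz/p^k\bz$ is a direct summand of
$A_p$.} Then there is $b$ of order $p^k$ with $a_p\cdot b=p^{-k}$. The subgroup
$\langle a_p,b\rangle\cong(\bz/p^k\bz)^2$ is non-degenerate. So $(A_S)_p$ is obtained
from $A_p$ by deleting two factors $\bz/p^k\bz$. This applies in the following cases.
\begin{itemize}
\item $a_p=0$, or $p^k$ is the exponent of $A_p$.
\item $k=1$ and $l(A_p)=22-r$. Indeed, if $a_p\in pA$, then $a_p^\perp$ contains all
elements of order $p$. So $l(A_S)\ge21-r$, contrary to \eqref{AS}.
\item The rows $(3,C_2)$ and $(30,C_3)$. Here we apply $(\dagger)$ to the rows
$(18,C_2)$ and $(48,C_3)$, which are covered by the previous items.
\item ${\bf n}=39,56$ with $d=4$. Otherwise $a=2b+c$, where $b$ generates an orthogonal
summand of order $8$, $c\perp b$ and $2c=0$. Then $c\cdot c=0$ and $a\cdot a=1/2$, a
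contradiction.
\end{itemize}

{\it Step 3: the remaining cases.} For $p=2$, apart from ${\bf n}=12$, they are
$$
(3,C_2^2),\ (4,C_2)^\ast,\ (10,C_2)^\ast,\ (10,C_2^2),\ (17,C_2^2),\ (34,C_2^2),\
(61,C_2\times C_6).
$$
Here $a_2$ has order $2$ and $A_2=(\bz/2\bz)^i\times(\bz/4\bz)^j$. We claim that
$a_2\in2A$. For ${\bf n}=10,34,61$ this holds because $i=0$. For ${\bf n}=4$, every
isotropic element of order $2$ lies in $2A$. For $(3,C_2^2)$, the lattice $S/\bz f$
contains $12A_1$ with finite index. So $A_S$ has exponent $2$, which rules out Step 2.
The row $(17,C_2^2)$ follows by $(\dagger)$.

Write $a_2=2b$ with $b\in A_2$. Since $a_2$ is isotropic for the quadratic form,
$a_2\cdot b=0$. Thus $a_2^\perp\cong(\bz/2\bz)^{i+1}\times(\bz/4\bz)^{j-1}$ contains
$b$, and $(A_S)_2=(\bz/2\bz)^{i+2}\times(\bz/4\bz)^{j-2}$.

For $p=3$, there remain $(30,C_3^2)$ and $(46,C_3^2)$, where
$A_3=(\bz/3\bz)^i\times\bz/9\bz$. The same argument, with the root lattice $8A_2$ and
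$(\dagger)$, gives $a_3\in3A$. Hence $(A_S)_3=(\bz/3\bz)^i$.

Finally, let ${\bf n}=12$. Then $A=A'\oplus A''$ with $A'=(\bz/2\bz)^3$ and
$A''=(\bz/8\bz)^2$. We have $a=c+2b$, where $c\in A'$ and $b\in A''$ has order $8$. The
value of the quadratic form on $2b$ is odd, so $c\ne0$ and $c\cdot c=0$. Choose
$c'\in A'$ with $c\cdot c'=1/2$ and $b'\in A''$ with $b\cdot b'=1/8$. Then
$$
a^\perp=(c^\perp\cap A')\times\langle b+c'\rangle\times\langle2b'+c'\rangle
\cong(\bz/2\bz)^2\times\bz/8\bz\times\bz/4\bz,
$$
and $a=c+2(b+c')$. So $A_S=\bz/2\bz\times(\bz/4\bz)^2$.
\end{proof}

\section{Classification of degenerations of codimension one}
\label{sec:main}

\begin{theorem}
Let $X$ be a K\"ahlerian K3 surface, and let $G=\Clos(G)$ be a non-trivial finite
symplectic automorphism group of $X$. Assume that $S=S_X$ has rank $\rk S_G+1$. Then
either $S<0$, which is the case of \cite[Theorem 3]{N1}, or one of the following holds.

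(a) $S$ is parabolic. Then $G$, the Dynkin diagram of all non-singular rational curves
of $X$, and the group $A_S$ are given by one of the $54$ rows of Table 1. Every row
occurs, and the pairs $(X,G)$ of one row are deformation equivalent as elliptic
triples. In particular, $G$ and the diagram determine the lattice $S$ with its group
action and its embedding into $H^2(X,\bz)$. A group $G$ has a parabolic degeneration if
and only if $\rk S_G\le18$.

(b) $S$ is hyperbolic. Then $X$ has infinitely many non-singular rational curves, with
exactly the following exceptions, in which $G=C_2$. If
$S\cong\langle4m\rangle\oplus E_8(2)$, $m\ge1$, there are no such curves. If
$S\cong\langle2\rangle\oplus E_8(2)$, there are $240$.
\label{th:main}
\end{theorem}

{\bf Table 1. Parabolic degenerations of codimension one.} The groups $K$ and $B$ are
those of \eqref{ext}, and a star marks a non-split extension. A symbol such as
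$2^6\cdot4^2$ in the columns $A_{S_G}$ and $A_S$ means $(\bz/2\bz)^6\times(\bz/4\bz)^2$.

{\small
\renewcommand{\arraystretch}{1.2}
\begin{longtable}{|c|c|c|c||c|c|c|c|}
\hline
${\bf n}$&$G$&$r$&$A_{S_G}$&$K$&$B$&diagram&$A_S$\\ \hline\hline
\endhead
75&$4^2\AAA_4$&18&$2^2\cdot8^2$&$C_4^2$&$\AAA_4$&$6\ta_3$&$4^2$\\ \hline
65&$2^4D_6$&18&$2^2\cdot4\cdot8\cdot3$&$C_2^2$&$\SSS_4$&$12\ta_1$&$4\cdot8\cdot3$\\ \hline
61&$\AAA_{4,3}$&18&$4^2\cdot3^3$&$C_3$&$\SSS_4$&$6\ta_2$&$4^2\cdot3$\\
&&&&$C_2\times C_6$&$D_6$&$3\ta_5+3\ta_1$&$2^2\cdot3$\\ \hline
56&$\Gamma_{25}a_1$&18&$4^3\cdot8$&$C_2\times C_4$&$D_8$&$4\ta_3+4\ta_1$&$4\cdot8$\\ \hline
55&$\AAA_5$&18&$2^2\cdot3\cdot5^2$&$1$&$G$&$\emptyset$&$2^2\cdot3\cdot5^2$\\ \hline
51&$C_2\times\SSS_4$&18&$2^2\cdot4^2\cdot3^2$&$C_2$&$\SSS_4$&$8\ta_1$&$4^2\cdot3^2$\\
&&&&$C_2^2$&$D_{12}$&$12\ta_1$&$4^2\cdot3^2$\\ \hline
49&$2^4C_3$&17&$2^4\cdot8\cdot3$&$C_2^2$&$\AAA_4$&$12\ta_1$&$2^2\cdot8\cdot3$\\ \hline
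48&$\SSS_{3,3}$&18&$2^2\cdot3^3\cdot9$&$C_3$&$D_{12}$&$6\ta_2$&$2^2\cdot3\cdot9$\\ \hline
46&$3^2C_4$&18&$2^2\cdot3^2\cdot9$&$C_3^2$&$C_4$&$8\ta_2$&$2^2\cdot3^2$\\ \hline
40&$Q_8*Q_8$&17&$4^5$&$C_2\times C_4$&$C_2^2$&$4\ta_3+4\ta_1$&$4^3$\\ \hline
39&$2^4C_2$&17&$2^2\cdot4^2\cdot8$&$C_2^2$&$D_8$&$12\ta_1$&$4^2\cdot8$\\
&&&&$C_2\times C_4$&$C_2^2$&$4\ta_3+4\ta_1$&$2^2\cdot8$\\ \hline
34&$\SSS_4$&17&$4^3\cdot3^2$&$1$&$G$&$\emptyset$&$4^3\cdot3^2$\\
&&&&$C_2^2$&$D_6$&$12\ta_1$&$2^2\cdot4\cdot3^2$\\ \hline
33&$C_7\rtimes C_3$&18&$7^3$&$C_7$&$C_3$&$3\ta_6$&$7$\\ \hline
32&$Hol(C_5)$&18&$2^2\cdot5^3$&$C_5$&$C_4$&$4\ta_4$&$2^2\cdot5$\\ \hline
30&$\AAA_{3,3}$&16&$3^4\cdot9$&$C_3$&$D_6$&$6\ta_2$&$3^2\cdot9$\\
&&&&$C_3^2$&$C_2$&$8\ta_2$&$3^4$\\ \hline
26&$SD_{16}$&18&$2\cdot4\cdot8^2$&$C_8$&$C_2$&$2\ta_7+\ta_3+\ta_1$&$2\cdot4$\\ \hline
22&$C_2\times D_8$&16&$2^2\cdot4^4$&$C_2$&$D_8$&$8\ta_1$&$4^4$\\
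&&&&$C_2^2$&$C_2^2$&$12\ta_1$&$4^4$\\
&&&&$C_2^2\ \ast$&$C_2^2$&$2\ta_3+8\ta_1$&$2^2\cdot4^2$\\
&&&&$C_4$&$C_2^2$&$4\ta_3+2\ta_1$&$2^2\cdot4^2$\\
&&&&$C_2\times C_4$&$C_2$&$4\ta_3+4\ta_1$&$2^2\cdot4^2$\\ \hline
21&$C_2^4$&15&$2^6\cdot8$&$C_2^2$&$C_2^2$&$12\ta_1$&$2^4\cdot8$\\ \hline
18&$D_{12}$&16&$2^4\cdot3^4$&$1$&$G$&$\emptyset$&$2^4\cdot3^4$\\
&&&&$C_2$&$D_6$&$8\ta_1$&$2^2\cdot3^4$\\
&&&&$C_3$&$C_2^2$&$6\ta_2$&$2^4\cdot3^2$\\
&&&&$C_6$&$C_2$&$2\ta_5+2\ta_2+2\ta_1$&$2^2\cdot3^2$\\ \hline
17&$\AAA_4$&16&$2^2\cdot4^2\cdot3^2$&$1$&$G$&$\emptyset$&$2^2\cdot4^2\cdot3^2$\\
&&&&$C_2^2$&$C_3$&$12\ta_1$&$2^4\cdot3^2$\\ \hline
16&$D_{10}$&16&$5^4$&$1$&$G$&$\emptyset$&$5^4$\\
&&&&$C_5$&$C_2$&$4\ta_4$&$5^2$\\ \hline
12&$Q_8$&17&$2^3\cdot8^2$&$C_4\ \ast$&$C_2$&$5\ta_3+\ta_1$&$2\cdot4^2$\\ \hline
10&$D_8$&15&$4^5$&$1$&$G$&$\emptyset$&$4^5$\\
&&&&$C_2\ \ast$&$C_2^2$&$10\ta_1$&$2^2\cdot4^3$\\
&&&&$C_2^2$&$C_2$&$12\ta_1$&$2^2\cdot4^3$\\
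&&&&$C_4$&$C_2$&$4\ta_3+2\ta_1$&$4^3$\\ \hline
9&$C_2^3$&14&$2^6\cdot4^2$&$C_2$&$C_2^2$&$8\ta_1$&$2^4\cdot4^2$\\
&&&&$C_2^2$&$C_2$&$12\ta_1$&$2^4\cdot4^2$\\ \hline
6&$D_6$&14&$2^2\cdot3^5$&$1$&$G$&$\emptyset$&$2^2\cdot3^5$\\
&&&&$C_3$&$C_2$&$6\ta_2$&$2^2\cdot3^3$\\ \hline
4&$C_4$&14&$2^2\cdot4^4$&$1$&$G$&$\emptyset$&$2^2\cdot4^4$\\
&&&&$C_2\ \ast$&$C_2$&$10\ta_1$&$2^4\cdot4^2$\\
&&&&$C_4$&$1$&$4\ta_3+2\ta_1$&$2^2\cdot4^2$\\ \hline
3&$C_2^2$&12&$2^6\cdot4^2$&$1$&$G$&$\emptyset$&$2^6\cdot4^2$\\
&&&&$C_2$&$C_2$&$8\ta_1$&$2^4\cdot4^2$\\
&&&&$C_2^2$&$1$&$12\ta_1$&$2^8$\\ \hline
2&$C_3$&12&$3^6$&$1$&$G$&$\emptyset$&$3^6$\\
&&&&$C_3$&$1$&$6\ta_2$&$3^4$\\ \hline
1&$C_2$&8&$2^8$&$1$&$G$&$\emptyset$&$2^8$\\
&&&&$C_2$&$1$&$8\ta_1$&$2^6$\\ \hline
\end{longtable}}

\begin{proof}
The invariant lattice $S^G$ has a generator $h$. The three cases are $h^2<0$, $h^2=0$
and $h^2>0$. Part (a) follows from Propositions \ref{prop:pairs},
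\ref{prop:connected} and \ref{prop:disc}, because the rows of one group have different
diagrams.

Let $h^2>0$. Recall that $X$ has a non-singular rational curve if and only if $S$ has a
root. If the set of such curves is finite and non-empty, then $\Aut X$ is finite,
because $\rk S\ge3$; see \cite[Ch. 8]{Huy}. Then $S$ belongs to the list of
\cite{Nref}, reproduced in \cite{Rou}. We need the following properties of this list.
\begin{itemize}
\item It has no lattices of rank $20$. Its lattices of rank $\ge15$ have $|A_S|\le8$,
and those of rank $13$ have $|A_S|\le32$.
\item Its only lattice of rank $9$ with $|A_S|\ge2^8$ is
$U(2)\oplus7A_1\cong\langle2\rangle\oplus E_8(2)$. The corresponding surfaces have
$240$ non-singular rational curves.
\end{itemize}

Suppose that $G\ne C_2$. Then $\rk S\ge13$ and $l(A_S)\le22-\rk S\le9$. So $S$ contains
the hyperbolic plane $U$ by \cite[Corollary 1.13.5]{Nlat}, and it has a root.

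The group $S/(S_G\oplus\bz h)$ embeds into both $A$ and $\bz/h^2\bz$. So its order $d$
divides both $h^2$ and the exponent $e$ of $A$. Hence
$$
|A_S|=|A|\,h^2/d^2\ge|A|/e.
$$
By Table 1, this is at least $243$ for $r=12$, and at least $10$ for $14\le r\le18$.
For $r=19$ we have $\rk S=20$. Thus $S$ is not in the list, and there are infinitely
many curves.

Suppose that $G=C_2$, so that $S_G=E_8(2)$. Write $S=S_G+\bz(\alpha+w)$, where
$\alpha\in S_G^\ast=\frac12S_G$ and $w\in\bq h$. Then $\nu=w^2$ is a positive integer,
$\nu\equiv\alpha^2\pmod2$, and $|A_S|=2^8\nu$.

If $\alpha\in S_G$, then $S=\langle\nu\rangle\oplus E_8(2)$. This lattice has a root
exactly when $\nu\equiv2\pmod4$. Let $\alpha\notin S_G$. The lattice $E_8$ has
primitive vectors of every negative even square, and $O(E_8)$ is transitive on the
non-zero classes of $E_8/2E_8$ with a given square modulo $4$. So there is
$\beta\in\alpha+S_G$ with $\beta^2=-\nu-2$, and $\beta+w$ is a root. The statement now
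follows from the second property of the list. The exceptional lattices do occur, by
\cite{vGS}.
\end{proof}

\section{Arbitrary codimension and some remarks}
\label{sec:allcodim}

A parabolic degeneration of arbitrary codimension is an elliptic triple of algebraic
dimension one. By Proposition \ref{prop:connected}, it lies in one of the $54$
families. We can say exactly which surfaces occur in each family. For a modular row,
let $V^\circ$ consist of the modular surface alone.

\begin{theorem}
Fix a row of Table 1. Every $J\in V^\circ$ has an action of $G$ which belongs to this
row. The elliptic triples of the row are exactly the twists $J_\lambda$ of these
actions, where $J\in V^\circ$ and $\lambda\in\bc$. In particular, the configurations of
singular fibres of its parabolic degenerations of all codimensions are exactly those of
the Weierstrass equations from $V^\circ$.
\label{th:allcodim}
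\end{theorem}

\begin{proof}
In a split row, $G=K\rtimes B$ acts on $J$. In a starred row, the proof of Proposition
\ref{prop:connected} gives $G\subset\MW(J)\rtimes B$ for all $J\in V^{\rm gen}$.

For an arbitrary $J\in V^\circ$, take a smooth curve $C\to V^\circ$ which passes
through $J$ and meets $V^{\rm gen}$. It gives an elliptic curve $E$ over the function
field of $C\times\bp^1$. A very general member of this family is isomorphic to the
geometric generic one. So, after a finite base change of $C$, we have
$G\subset\MW(E)\rtimes B$. The curve $E$ has good reduction at the point corresponding
to $J$. The reduction map $\MW(E)\to\MW(J)$ is a $B$-equivariant homomorphism, and it
is the identity on $K$. Therefore it embeds $G$ into $\MW(J)\rtimes B$. For $Q_8$, this
action has ${\bf n}=12$ by \eqref{cusps} and the count of fixed points in the proof of
Lemma \ref{lem:star}.

Conversely, the Jacobian of any triple of the row lies in $V^\circ$, by Section
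\ref{sec:general} and Lemma \ref{lem:star}. By Lemma \ref{lem:twist}, the triple is a
twist of the action just constructed. Finally, twists do not change the fibres, and a
very general twist has algebraic dimension one.
\end{proof}

If only the group acting on the base is prescribed, the answer can be read from
Shimada's list \cite{Shi} of the root systems of elliptic K3 surfaces. Below we write
finite root systems in place of the extended diagrams.

\begin{corollary}
Let $B\subset PGL_2(\bc)$ be finite, and let $e_1,\dots,e_m$ be the ramification
indices over the branch points of $\bp^1\to\bp^1/B$. The diagrams of parabolic
degenerations of all codimensions with $G/K=B$ are exactly the following. Take a root
system from Shimada's list and $m$ distinct components $\Phi_1,\dots,\Phi_m$ of it.
Replace $\Phi_i$ by $|B|/e_i$ copies of the system given below, and replace every other
component by $|B|$ copies of itself.
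$$
\begin{array}{ll}
e_i=2:&D_4\mapsto\emptyset,\quad D_{k+4}\mapsto A_{2k-1}\ (k\ge1),\quad
E_6\mapsto A_2,\quad E_7\mapsto D_4,\quad E_8\mapsto E_6;\\
e_i=3:&E_6\mapsto\emptyset,\quad E_7\mapsto A_1,\quad E_8\mapsto D_4;\\
e_i=4:&E_7\mapsto\emptyset,\quad E_8\mapsto A_2;\\
e_i=5,6:&E_8\mapsto\emptyset.
\end{array}
$$
No other pairs $(e_i,\Phi_i)$ are allowed. Here $G$ need not be closed.
\end{corollary}

\begin{proof}
By passing to Jacobians and twists, we have to find the diagrams of the minimal
equations $y^2=x^3+ux+v$ with $B$-invariant $u,v$. These are the pull-backs of sections
of the $4$-th and $6$-th powers of the tangent bundle of $\bp^1/B$, which define an
elliptic surface $Y$.

Put $\delta=\min(\ord u/4,\ \ord v/6)$. Minimality means $\delta<1$. At a point of
ramification index $e$ we have $1-\delta_J=e(1-\delta_Y)$. So $Y$ is a K3 surface, and
the only condition on it is $\delta_Y\ge1-1/e$ at each branch point. The fibres with
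$\delta\ge1/2$ are $I_k^\ast$, $IV^\ast$, $III^\ast$, $II^\ast$, where
$\delta=1/2,\ 2/3,\ 3/4,\ 5/6$. Base change of these fibres gives the rule above. The
positions of the chosen fibres impose no condition, because $m\le3$.
\end{proof}

We have not tabulated the diagrams of higher codimension for each row separately.
Theorem \ref{th:allcodim} gives them by equations.

In the hyperbolic case no finite table of lattices exists, since $h^2$ is unbounded for
every $G$. These lattices are described by a standard consequence of the Torelli
Theorem. They are the even lattices $S_G+\bz(\alpha+w)$, with $\alpha\in S_G^\ast$,
$w\perp S_G$ and $w^2>0$, which embed primitively into the K3 lattice. The last
condition is decided by \cite[Theorem 1.12.2]{Nlat}.

\begin{thebibliography}{99}

\bibitem{FM} R. Friedman, J.W. Morgan, {\it Smooth four-manifolds and complex
surfaces}, Springer, 1994.

\bibitem{Gar} A. Garbagnati, {\it Elliptic K3 surfaces with abelian and dihedral groups
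of symplectic automorphisms}, arXiv:0904.1519.

\bibitem{GS1} A. Garbagnati, A. Sarti, {\it Symplectic automorphisms of prime order on
K3 surfaces}, J. Algebra 318 (2007); arXiv:math/0603742.

\bibitem{GS2} A. Garbagnati, A. Sarti, {\it Elliptic fibrations and symplectic
automorphisms on K3 surfaces}, Comm. Algebra 37 (2009); arXiv:0801.3992.

\bibitem{vGS} B. van Geemen, A. Sarti, {\it Nikulin involutions on K3 surfaces},
Math. Z. 255 (2007).

\bibitem{Hash} K. Hashimoto, {\it Finite symplectic actions on the K3 lattice},
Nagoya Math. J. 206 (2012); arXiv:1012.2682.

\bibitem{Huy} D. Huybrechts, {\it Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.

\bibitem{Kod} K. Kodaira, {\it On compact analytic surfaces II, III}, Ann. of Math. 77
and 78 (1963).

\bibitem{Muk} S. Mukai, {\it Finite groups of automorphisms of K3 surfaces and the
Mathieu group}, Invent. Math. 94 (1988).

\bibitem{N0} V.V. Nikulin, {\it Finite groups of automorphisms of K\"ahlerian K3
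surfaces}, Trudy Moskov. Mat. Obshch. 38 (1979).

\bibitem{Nlat} V.V. Nikulin, {\it Integral symmetric bilinear forms and some of their
geometric applications}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979).

\bibitem{Nref} V.V. Nikulin, {\it Factor groups of groups of automorphisms of
hyperbolic forms with respect to subgroups generated by 2-reflections},
J. Soviet Math. 22 (1983).

\bibitem{N1} V.V. Nikulin, {\it Degenerations of K\"ahlerian K3 surfaces with finite
symplectic automorphism groups}, arXiv:1403.6061.

\bibitem{N2} V.V. Nikulin, {\it Degenerations of K\"ahlerian K3 surfaces with finite
symplectic automorphism groups, II}, arXiv:1504.00326.

\bibitem{N3} V.V. Nikulin, {\it Degenerations of K\"ahlerian K3 surfaces with finite
symplectic automorphism groups, III}, arXiv:1608.04373.

\bibitem{N4} V.V. Nikulin, {\it Classification of Picard lattices of K3 surfaces},
arXiv:1707.05677.

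\bibitem{N5} V.V. Nikulin, {\it Classification of degenerations and Picard lattices of
K\"ahlerian K3 surfaces with small finite symplectic automorphism groups},
arXiv:1804.00991.

\bibitem{Rou} X. Roulleau, {\it An atlas of K3 surfaces with finite automorphism
group}, \'Epijournal G\'eom. Alg\'ebrique 6 (2022), Article 19.

\bibitem{Shi} I. Shimada, {\it On elliptic K3 surfaces}, Michigan Math. J. 47 (2000).

\bibitem{Xiao} G. Xiao, {\it Galois covers between K3 surfaces}, Ann. Inst. Fourier 46
(1996).

\end{thebibliography}

\end{document}
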